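\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\def\bara{B\'ar\'any}
\def\cara{Carath\'eodory}
\def\R{\mathbb{R}}
\def\S{\mathbf{S}}
\def\V{\mathcal{V}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\conv{\operatorname{conv}}
\def\zero{{\bf 0}}

\title{Counting Colourful Simplices by Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that if $d+1$ sets of $d+1$ points in general
position in $\R^d$ all have $p$ in their convex hulls, then $p$ lies in at
least $d^2+1$ colourful simplices. This is the sharp bound of
Sarrabezolles, and it implies the bound $\lceil (d+1)^2/2\rceil$ of Deza,
Stephen and Xie. The main step compares the numbers of equations and
unknowns in one linear system.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

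The \emph{simplicial depth} of a point $p\in\R^d$, a notion due to Liu
\cite{Liu90}, counts the simplices that contain $p$ and have their vertices
in a given set. In the colourful version we are given $d+1$ finite sets
$\S_1,\ldots,\S_{d+1}$, called \emph{colours}, and we count only the
\emph{colourful simplices}, obtained by choosing one vertex of each colour.
Simplices are closed. Let $\mu(d)$ be the smallest possible count when $p$
is interior to $\conv(\S_i)$ for every $i$. The Colourful {\cara} Theorem
of {\bara} \cite{Bar82} gives $\mu(d)\ge 1$.

Deza, Huang, Stephen and Terlaky \cite{DHST06} proved
$2d\le\mu(d)\le d^2+1$ and conjectured that the upper bound is exact.
Quadratic lower bounds were found by {\bara} and Matou\v{s}ek \cite{BM07}
and by Stephen and Thomas \cite{ST08}. Deza, Stephen and Xie \cite{DSX11}
then obtained $\mu(d)\ge\lceil (d+1)^2/2\rceil$. After a further
improvement by Deza, Meunier and Sarrabezolles \cite{DMS14}, the conjecture
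was settled by Sarrabezolles \cite{Sar15}. This note gives a simpler proof
of the theorems of both \cite{DSX11} and \cite{Sar15}.

\begin{theorem}\label{th:main}
For every $d\ge1$,
\[
\mu(d)\ \ge\ d^2+1\ \ge\ \left\lceil \frac{(d+1)^2}{2}\right\rceil .
\]
\end{theorem}

The second inequality holds because $2(d^2+1)-(d+1)^2=(d-1)^2$.

The proof in \cite{DSX11} balances two counts based on a chosen
transversal, and needs a separate analysis of overlaps when these fail. The
proof in \cite{Sar15} is an induction that uses two kinds of decomposition
and an auxiliary graph. We start from the same two geometric facts as those
papers, but split the simplices containing $p$ into \emph{minimal} families
satisfying a parity condition. Each such family is bounded by a single
dimension count. This count adapts Seymour's linear algebra proof that a
minimal non-2-colourable hypergraph has at least as many edges as vertices
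\cite{Sey74}. Other related arguments are credited in
Section~\ref{se:related}.

\section{Preliminaries}\label{se:setup}

Place $p$ at $\zero$. A small perturbation keeps $\zero$ interior to each
$\conv(\S_i)$, and a simplex that missed $\zero$ still misses it. So we may
assume that the points are distinct and that any $d$ of them are linearly
independent. {\cara}'s theorem then lets us discard points until
$|\S_i|=d+1$, with $\zero$ still interior to $\conv(\S_i)$. (The bound also
holds if some $\conv(\S_i)$ are $d$-simplices with $\zero$ on the boundary:
first enlarge them slightly.)

We write a colourful simplex as a vector
$f=(f_1,\ldots,f_{d+1})\in\S_1\times\cdots\times\S_{d+1}$, and call a set of
such vectors a \emph{system}. Let $\V$ be the system of colourful simplices
containing $\zero$. A \emph{box} is a product
$B=B_1\times\cdots\times B_{d+1}$ with $B_i\subseteq\S_i$ and $|B_i|=2$.
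A system is \emph{even} if every box contains an even number of its
members. These are the \emph{octahedral systems} of \cite{DMS14,Sar15}.

The two facts we need are {\bara}'s theorem in its strong form
\cite{Bar82} and the Octahedron Lemma \cite{BM07,DHST06}. Both are
standard, and we recall proofs only to keep the note self-contained.

\begin{lemma}\label{le:cover}
Every point of every colour is a vertex of some member of $\V$.
\end{lemma}

\begin{proof}
By symmetry, consider $v\in\S_{d+1}$. Among all points
$z=\sum_{i=1}^d\lambda_it_i$ with $t_i\in\S_i$ and $\lambda_i\ge0$, choose
one nearest to $-v$. If $z=-v$, then $(t_1,\ldots,t_d,v)\in\V$. Otherwise
$z$ is on the boundary of the cone generated by $t_1,\ldots,t_d$, so some
$\lambda_i$ is zero. Since $\zero$ is interior to $\conv(\S_i)$, some
$s\in\S_i$ has $\langle s,-v-z\rangle>0$. For small $\varepsilon>0$, the
point $z+\varepsilon s$ has the required form and is nearer to $-v$, a
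contradiction.
\end{proof}

\begin{lemma}\label{le:even}
The system $\V$ is even.
\end{lemma}

\begin{proof}
Let $Y$ consist of $d+2$ of the points. The linear dependencies
$(\lambda_y)_{y\in Y}$ form a plane. The equations $\lambda_y=0$ define
distinct lines in this plane, since no nonzero dependency has two zero
coefficients. The nonnegative dependencies therefore form either $\{0\}$
or a sector bounded by two of the lines. Hence the number of $y\in Y$ with
$\zero\in\conv(Y\setminus\{y\})$ is $0$ or $2$.

Given a box $B$, add these numbers over the sets
$Y=\{t_1,\ldots,t_d\}\cup B_{d+1}$ with $t_i\in B_i$. Each member of $B$
occurs as $Y\setminus\{y\}$ exactly once. Every other set that occurs has
the form $Y\setminus\{t_i\}$ and occurs twice, once for each $t_i\in B_i$.
So $|\V\cap B|$ is even.
\end{proof}

\section{Proof of Theorem 1}\label{se:main}

\subsection{Minimal even systems}\label{se:minimal}

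An even system is \emph{minimal} if it is nonempty and no nonempty proper
subset of it is even. A system \emph{varies} in colour $i$ if two of its
members have different vertices of that colour. A nonempty even system has
at least two members, so it varies in at least one colour.

\begin{lemma}\label{le:minimal}
A minimal even system $\M$ that varies in $k$ colours has at least
$k(d-1)+2$ members.
\end{lemma}

\begin{proof}
Suppose that $|\M|\le k(d-1)+1$, and fix $e\in\M$. We assign real weights
to the points. The vertices of $e$ get weight zero, as do all points of the
colours in which $\M$ does not vary. This leaves $kd$ unknown weights. The
weight of a simplex is the sum of the weights of its vertices. We require
that
\begin{enumerate}
\item[(a)] in each of the $k$ colours, the weights sum to zero;
\item[(b)] all members of $\M\setminus\{e\}$ have the same weight.
\end{enumerate}
These are $k+(|\M|-2)<kd$ homogeneous linear equations, so they have a
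nonzero solution. Changing all signs if necessary, we may assume that the
common weight in (b) is at most zero. As $e$ has weight zero, no member of
$\M$ has positive weight.

Let $I\ne\emptyset$ be the set of colours that contain a point of nonzero
weight. By (a), for each $i\in I$ we can choose $x_i\in\S_i$ of positive
weight, and $x_i\ne e_i$. Put
\[
\N=\{f\in\M : f_i=e_i \text{ for all } i\in I\}.
\]
A member of $\M$ with $f_i\in\{e_i,x_i\}$ for all $i\in I$ cannot use any
$x_i$, since it would then have positive weight. Thus also
\begin{equation}\label{eq:N}
\N=\{f\in\M : f_i\in\{e_i,x_i\} \text{ for all } i\in I\}.
\end{equation}

It follows that $\N$ is even. Indeed, let $B$ be a box. If $e_i\notin B_i$
for some $i\in I$, then $\N\cap B$ is empty. Otherwise, replace $B_i$ by
$\{e_i,x_i\}$ for each $i\in I$ to obtain a box $B'$. By \eqref{eq:N},
$\N\cap B=\M\cap B'$, which has even size.

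But $e\in\N$, and $\N\ne\M$ because $\M$ varies in the colours of $I$. This
contradicts minimality.
\end{proof}

\subsection{Adding up the parts}\label{se:parts}

Removing an even subset from an even system leaves an even system. So, by
Lemma~\ref{le:even}, we can partition $\V$ into minimal even systems
$\M_1,\ldots,\M_r$. If $\M_j$ varies in $k_j\ge1$ colours, then
Lemma~\ref{le:minimal} gives
\[
|\M_j|\ \ge\ k_j(d-1)+2\ \ge\ d+1 .
\]
If $r\ge d+1$, then $|\V|\ge(d+1)^2$ and we are done. Suppose that
$r\le d$. By Lemma~\ref{le:cover}, the $r$ parts together use all $d+1$
points of each colour, so some part varies in that colour. Hence
$k_1+\cdots+k_r\ge d+1$, and
\[
|\V|\ \ge\ (d+1)(d-1)+2r\ \ge\ d^2+1 .
\]
This proves Theorem~\ref{th:main}. \qed

\section{The Combinatorial Version}\label{se:comb}

Section~\ref{se:main} uses no geometry beyond the statements of
Lemmas~\ref{le:cover} and~\ref{le:even}. It therefore also recovers the
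answer $\nu(d)=d^2+1$, first obtained in \cite{Sar15}, to the question
about abstract systems of vectors posed in \cite[Section~4]{DSX11}.

The number of colours need not equal their size. Take $n\ge2$ colours of
$m\ge2$ points each, and an even system that uses every point. With $m-1$
in place of $d$, the proof of Lemma~\ref{le:minimal} gives the bound
$k(m-2)+2$. Separating the cases $r\ge m$ and $r<m$ as in
Subsection~\ref{se:parts}, we find that the system has at least
\[
\min\{\,m^2,\ n(m-2)+2\,\}
\]
members. Systems of exactly this size are constructed in
\cite[Section~2]{DMS14}, so the bound is sharp for all such $m$ and $n$.

\section{Related Arguments}\label{se:related}

None of the results in this section is needed above.

The expression in Lemma~\ref{le:minimal} comes from \cite{Sar15}, where the
same bound is proved for every even system that uses all the points of
$k\ge1$ colours. What we contribute is the reduction to minimal systems and
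the direct proof for them.

The idea of solving an underdetermined system and using the signs of the
solution against minimality is Seymour's \cite{Sey74}. It is closely tied
to Tarsi's lemma that a minimal unsatisfiable CNF formula has more clauses
than variables; see Aharoni and Linial \cite{AL86}. The choice of the
points $x_i$ is an analogue of a \emph{linear autarky} in that subject
\cite{Kul00}.

Lemma~\ref{le:minimal} can also be derived from the splitting theorem of
Lovitz and Petrov \cite{LP23}, because minimal even systems correspond to
circuits of product tensors over $\mathbb{F}_2$. Finally, the homological
theorem behind the upper bound of Adiprasito et al.\ \cite{ABP19} implies
that the geometric system $\V$ is itself minimal. The partition in
Subsection~\ref{se:parts} lets us do without this deeper fact.

\begin{thebibliography}{DHST06}

\bibitem[ABP+19]{ABP19}
Karim Adiprasito, Philip Brinkmann, Arnau Padrol, Pavel Pat\'ak, Zuzana
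Pat\'akov\'a, and Raman Sanyal, \emph{Colorful simplicial depth, Minkowski
sums, and generalized Gale transforms}, Int. Math. Res. Not. (2019),
1894--1919; arXiv:1607.00347.

\bibitem[AL86]{AL86}
Ron Aharoni and Nathan Linial, \emph{Minimal non-two-colorable hypergraphs
and minimal unsatisfiable formulas}, J. Combin. Theory Ser. A \textbf{43}
(1986), 196--204.

\bibitem[B\'ar82]{Bar82}
Imre B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem},
Discrete Math. \textbf{40} (1982), 141--152.

\bibitem[BM07]{BM07}
Imre B\'ar\'any and Ji\v{r}\'{\i} Matou\v{s}ek, \emph{Quadratically many
colorful simplices}, SIAM J. Discrete Math. \textbf{21} (2007), 191--198.

\bibitem[DHST06]{DHST06}
Antoine Deza, Sui Huang, Tamon Stephen, and Tam\'as Terlaky,
\emph{Colourful simplicial depth}, Discrete Comput. Geom. \textbf{35}
(2006), 597--604.

\bibitem[DMS14]{DMS14}
Antoine Deza, Fr\'ed\'eric Meunier, and Pauline Sarrabezolles, \emph{A
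combinatorial approach to colourful simplicial depth}, SIAM J. Discrete
Math. \textbf{28} (2014), 306--322; arXiv:1212.4720.

\bibitem[DSX11]{DSX11}
Antoine Deza, Tamon Stephen, and Feng Xie, \emph{More colourful simplices},
Discrete Comput. Geom. \textbf{45} (2011), 272--278; arXiv:1001.4582.

\bibitem[Kul00]{Kul00}
Oliver Kullmann, \emph{Investigations on autark assignments}, Discrete
Appl. Math. \textbf{107} (2000), 99--137.

\bibitem[Liu90]{Liu90}
Regina~Y. Liu, \emph{On a notion of data depth based on random simplices},
Ann. Statist. \textbf{18} (1990), 405--414.

\bibitem[LP23]{LP23}
Benjamin Lovitz and Fedor Petrov, \emph{A generalization of Kruskal's
theorem on tensor decomposition}, Forum Math. Sigma \textbf{11} (2023),
e27; arXiv:2103.15633.

\bibitem[Sar15]{Sar15}
Pauline Sarrabezolles, \emph{The colourful simplicial depth conjecture},
J. Combin. Theory Ser. A \textbf{130} (2015), 119--128; arXiv:1402.3413.

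\bibitem[Sey74]{Sey74}
Paul~D. Seymour, \emph{On the two-colouring of hypergraphs}, Quart. J.
Math. Oxford \textbf{25} (1974), 303--312.

\bibitem[ST08]{ST08}
Tamon Stephen and Hugh Thomas, \emph{A quadratic lower bound for colourful
simplicial depth}, J. Comb. Optim. \textbf{16} (2008), 324--327.

\end{thebibliography}

\end{document}
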